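\documentclass[onecolumn,showkeys,amssymb,amsmath,nobibnotes,aps,pre]{revtex4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Why the Maxwellian Distribution Survives a Subextensive Number of Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The microcanonical derivation of the Maxwellian distribution is extended to systems that are not ergodic. Besides the energy, $m$ arbitrary polynomials of degree at most $d$ in the $n$ momenta may be conserved. It is proved that, on a typical joint level set, the squared total variation distances between the one-particle distributions and the Maxwellian add up to at most $Cmd^2\log(ed)$, whatever the value of $n$. No additivity, locality or nondegeneracy is required. For fixed $d$ the order $m$ is optimal, and a typical group of $k$ particles is asymptotically Maxwellian under every such family of laws exactly when $km=o(n)$. The result is applied to time averages and, in the remarks, to the distribution of wealth.
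\end{abstract}

\keywords{Maxwellian distribution, conservation laws, ergodic hypothesis, equivalence of ensembles}

\maketitle

A particle of a classical gas, followed for a long time, is expected to sample its velocities from the Maxwellian distribution. The shortest explanation is geometric. The energy confines the momenta to a sphere, the ergodic hypothesis makes their distribution on it uniform, and one coordinate of a uniform point on a large sphere is nearly Gaussian. This is the derivation of L\'opez-Ruiz and Calbet \cite{lrc}, and the optimal order of its error is known \cite{df87}. A single additional conserved quantity breaks the argument, because the motion then stays on a null subset of the sphere. With enough conserved quantities the conclusion fails too: a free particle keeps its velocity forever. It is therefore natural to ask how many conservation laws the Maxwellian can withstand.

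This note answers that question for the classical kind of first integral, the polynomial in the momenta. The degree is the only thing assumed about these polynomials. It turns out that $m$ laws of bounded degree can spoil the Maxwellian for only $O(m)$ particles, however large the gas is. So a macroscopic failure requires a number of laws proportional to the number of particles.

Consider $n$ degrees of freedom, which we call particles, with masses $M_i$ and momenta $\bar p_i$. Put
\begin{equation}
p_i=\frac{\bar p_i}{\sqrt{2M_i}},\qquad u=\sqrt n\,\frac{p}{|p|}.
\label{eq-u}
\end{equation}
In the microcanonical ensemble $u$ is uniform on the sphere of radius $\sqrt n$. In these units the Maxwellian is the standard Gaussian measure, denoted by $\gamma$ in every dimension. Let $Q=(Q_1,\ldots,Q_m)$ be real polynomials in $u$ of degree at most $d$. Let $\xi$ be any Borel function of $u$ with at most $N$ values. This label allows each level set of $Q$ to break up further into $N$ pieces. Throughout, $m,d,N\ge1$.

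Fix a partition of $\{1,\ldots,n\}$ into blocks $b$, for example into single particles. With $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$, the total departure from the Maxwellian, given some information $\eta$, is
\begin{equation}
\Delta(u|\eta)=\sum_b\big\|\Law(u_b\,|\,\eta)-\gamma\big\|^2 .
\label{eq-Delta}
\end{equation}
The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Our aim is the following statement.

\emph{Let $u$ be uniform on the sphere of radius $\sqrt n$ in $\R^n$, or standard Gaussian in $\R^n$. For every $Q$, every $\xi$ and every partition,}
\begin{equation}
\E\exp\Big(\frac{c\,\Delta(u|Q,\xi)}{d^2}\Big)\le\exp\Big(\frac{\Theta}{d^2}\Big),
\qquad \Theta=md^2\log(ed)+\log N.
\label{eq-main}
\end{equation}
\emph{In particular, by the inequalities of Jensen and Markov,}
\begin{equation}
\E\,\Delta(u|Q,\xi)\le C\Theta,\qquad
\Prob\big\{\Delta(u|Q,\xi)>C(\Theta+t)\big\}\le e^{-t/d^2}\quad(t\ge0).
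\label{eq-main2}
\end{equation}

Two simplifications follow from Jensen's inequality. First, it is enough to prove (\ref{eq-main}) with $C\Theta$ on the right, since $C$ can be absorbed by reducing $c$. Second, if $\eta'$ is determined by $\eta$, then $\Delta(u|\eta')\le\E[\Delta(u|\eta)\,|\,\eta']$ by convexity. So a bound on the exponential moment persists when information is discarded.

We treat first a standard Gaussian vector $X\in\R^n$. The Jacobian of $Q$ is $J=\det(DQ\,DQ^{T})^{1/2}$. The Lebesgue measure of a set $A$ is written $|A|$, and $\sigma$ is the uniform probability on a unit sphere. The proof rests on three estimates for the level sets of $Q$. The first says that they are not too large. The other two say that most of them are not too small.

The first estimate is the following. \emph{For $a\in\R^n$, $s>0$ and any Borel function $h\ge0$,}
\begin{equation}
\E\big[J(a+sX)\,h(Q(a+sX))\big]\le\Big(\frac ds\Big)^m\int_{\R^m}h(q)\,dq .
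\label{eq-upper}
\end{equation}
To prove it, let $G$ be an $n\times(m+1)$ matrix with independent standard Gaussian entries. Consider the map $w\mapsto Q(a+sGw)$ from $S^m$ to $\R^m$. For fixed $w$, the vector $Gw$ has law $\gamma$ and is independent of the restriction of $G$ to $w^\perp$. Given $Gw$, the absolute Jacobian of this map therefore has mean $s^mJ(a+sGw)\,\chi_m$. Here
\[
\chi_m=2^{m/2}\pi^{-1/2}\,\Gamma\Big(\frac{m+1}2\Big)
\]
is the mean absolute determinant of an $m\times m$ standard Gaussian matrix. By B\'ezout's theorem, each $q$ has at most $2d^m$ preimages with nonzero Jacobian. The area formula, averaged over $G$, gives
\[
{\rm area}(S^m)\,\chi_m\,s^m\,\E\big[J(a+sX)\,h(Q(a+sX))\big]\le2d^m\int h(q)\,dq .
\]
Since ${\rm area}(S^m)\chi_m=2(2\pi)^{m/2}\ge2$, we obtain (\ref{eq-upper}).

The second estimate concerns an auxiliary sphere $S^K\subset\R^{K+1}$ with $K>m$. Let $F:\R^{K+1}\to\R^m$ be polynomial of degree at most $d$, and let $J_F$ be the Jacobian of its restriction to $S^K$. Put
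\[
j(q)=\min\{J_F(w):w\in S^K,\ F(w)=q\},
\]
with $j(q)=\infty$ when this set is empty. \emph{Then, whatever the coefficients of $F$,}
\begin{equation}
K^{m/2}\int_{\R^m}\frac{dq}{j(q)}\le C^Kd^{K+2m+2}.
\label{eq-sard}
\end{equation}

We use these standard facts on semialgebraic sets \cite{bcr}. Such a set is a finite disjoint union of smooth manifolds, and it is finite if its dimension is zero. Polynomial maps do not raise its dimension. If it has dimension at most $p$ and is mapped polynomially to $\R^l$, almost every fibre has dimension at most $p-l$. We also use Milnor's bound \cite{milnor}: a subset of $\R^l$ defined by polynomial equations of degree at most $k$ has at most $k(2k-1)^{l-1}\le(2k)^l$ connected components.

For $w\in S^K$ and $\lambda\in\R^m$ define the tangent vector
\[
\zeta(w,\lambda)=(I-ww^T)\sum_{a=1}^m\lambda_a\nabla F_a(w).
\]
It is a polynomial in $(w,\lambda)$ of degree at most $d+2$. If $J_F(w)>0$, the ellipsoid $\{\lambda:|\zeta(w,\lambda)|\le1\}$ has volume $\beta_m/J_F(w)$, where $\beta_m$ is the volume of the unit ball of $\R^m$. Let $\mathcal S$ be the set of pairs $(q,\lambda)$ such that $q$ is a regular value of $F|_{S^K}$ and $|\zeta(w,\lambda)|\le1$ for some $w\in S^K$ with $F(w)=q$. The critical values form a null set by Sard's theorem, so
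\begin{equation}
\beta_m\int\frac{dq}{j(q)}\le|\mathcal S|.
\label{eq-S}
\end{equation}

To estimate $|\mathcal S|$ we select a point on each level set. For $y\in\R^{K+1}$, let $\Sigma_y$ consist of the pairs $(w,\lambda)\in S^K\times\R^m$ for which there are real $\mu_0,\ldots,\mu_m$ with
\begin{equation}
\nabla_w|\zeta(w,\lambda)|^2+y=\mu_0w+\sum_{a=1}^m\mu_a\nabla F_a(w).
\label{eq-lag}
\end{equation}
This equation determines $y$ from $(w,\lambda,\mu)$. Hence the triples $(y,w,\lambda)$ with $(w,\lambda)\in\Sigma_y$ form a set of dimension at most $K+2m+1$. We can thus fix $y$ with $|y|\le1/2$ and $\dim\Sigma_y\le2m$.

Given $(q,\lambda)\in\mathcal S$, minimize $|\zeta(w,\lambda)|^2+y\cdot w$ over the compact manifold $S^K\cap F^{-1}(q)$. A minimizer satisfies Lagrange's condition (\ref{eq-lag}), and also $|\zeta|^2\le1+2|y|\le2$. Therefore $\mathcal S$ is contained in the image of $\Sigma'=\Sigma_y\cap\{|\zeta|^2\le2\}$ under $(w,\lambda)\mapsto(F(w),\lambda)$.

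On $S^K\times\R^m$ we have $w\cdot dw=0$, and hence $\sum_a\lambda_a\,dF_a=\sum_i\zeta_i\,dw_i$. Taking the exterior derivative and then the $m$th exterior power, we find
\begin{equation}
\bigwedge_{a=1}^m(d\lambda_a\wedge dF_a)=\sum_{P}\ \bigwedge_{i\in P}(d\zeta_i\wedge dw_i),
\label{eq-sympl}
\end{equation}
where $P$ runs over the $m$-element subsets of the $K+1$ coordinates. The left side is the volume form of the $(q,\lambda)$ space. The right side involves only the variables $w$ and $\zeta$, which are bounded on $\Sigma'$. This is why the coefficients of $F$ play no role. Applying the area formula on the $2m$-dimensional pieces of $\Sigma_y$, first to the left side and then to each term on the right, gives
\[
|\mathcal S|\le\sum_P\int_{\R^{2m}}\#\big\{(w,\lambda)\in\Sigma':(\zeta_P,w_P)=z\big\}\,dz .
\]
The integrand vanishes outside a product of balls of radii $\sqrt2$ and $1$. For almost every $z$, the set of points of $\Sigma_y$ with $(\zeta_P,w_P)=z$ is finite. It is the projection of an algebraic set in the $K+2m+2$ variables $(w,\lambda,\mu)$, defined by equations of degree at most $2d+3\le5d$. By Milnor's bound it has at most $(10d)^{K+2m+2}$ points. Consequently
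\[
|\mathcal S|\le2^{K+1}\,2^{m/2}\beta_m^2\,(10d)^{K+2m+2}.
\]
Together with (\ref{eq-S}) and $K^{m/2}\beta_m=(\pi K)^{m/2}/\Gamma(1+m/2)\le e^{\pi K}$, this proves (\ref{eq-sard}).

The third estimate carries this information to $\R^n$ without any dependence on $n$. \emph{Suppose that $J>0$ everywhere. Let $B\subset\R^n$ be a Borel set such that}
\begin{equation}
\E\big[\one_B(X)\,J(X)\,h(Q(X))\big]\le e^{-L}\int h(q)\,dq\quad\text{for all Borel }h\ge0 .
\label{eq-thin}
\end{equation}
\emph{There are absolute constants $C_1,c_1>0$ such that}
\begin{equation}
L\ge C_1md^2\log(ed)\quad\Longrightarrow\quad\gamma(B)\le e^{-c_1L/d^2}.
\label{eq-waist}
\end{equation}
By the coarea formula, (\ref{eq-thin}) means that $B$ meets almost every level set of $Q$ in a piece of Gaussian area at most $e^{-L}$.

For the proof, split $B$ into the sets $B_\Lambda=B\cap\{\Lambda\le J<2\Lambda\}$, where $\Lambda$ runs over the integer powers of $2$. Divide $\R^m$ into cubes $I$ of side $\varepsilon\le1$. For fixed $\Lambda$, let $f_I$ be the indicator of $B_\Lambda\cap Q^{-1}(I)$ and put $\pi_I=\E f_I(X)$. Then (\ref{eq-thin}) gives $\pi_I\le e^{-L}|I|/\Lambda$.

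We first bound the probability that two correlated Gaussian vectors both lie in this set. Let
\[
T_\rho f(z)=\E f\big(\rho z+\sqrt{1-\rho^2}\,X\big).
\]
These operators are self-adjoint in $L^2(\gamma)$ and satisfy $T_\rho T_{\rho'}=T_{\rho\rho'}$. Nelson's inequality \cite{nelson} states that $\|T_{\sqrt r}\,g\|_2\le\|g\|_{1+r}$ for $0\le r\le1$. For $|\rho|<1$ put
\[
\tau=1-\rho^2,\qquad r=|\rho|^{1/3},\qquad s=\sqrt{1-r^2},\qquad g=T_rf_I .
\]
The function $g$ has mean $\pi_I$. By (\ref{eq-upper}) it is bounded by $U=(d/s)^m|I|/\Lambda$, and $\pi_I/U\le e^{-L}$. The Hermite expansion shows that $\langle f_I,T_\rho f_I\rangle\le\langle f_I,T_{|\rho|}f_I\rangle$. Hence
\[
\langle f_I,T_\rho f_I\rangle\le\|T_{\sqrt r}\,g\|_2^2\le(U^r\pi_I)^{2/(1+r)}
=\pi_IU\,(\pi_I/U)^{(1-r)/(1+r)} .
\]
Since $s^2\ge\tau/3$ and $(1-r)/(1+r)\ge s^2/4\ge\tau/12$, it follows that
\begin{equation}
\langle f_I,T_\rho f_I\rangle\le\frac{\pi_I|I|}{\Lambda}\Big(\frac{3d^2}{\tau}\Big)^{m/2}e^{-L\tau/12}.
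\label{eq-two}
\end{equation}

Now take an integer $K\ge4m\log(ed)$ and an $n\times(K+1)$ standard Gaussian matrix $G$. Put
\[
F(w)=Q(Gw),\qquad \pi_I^G=\int_{S^K}f_I(Gw)\,d\sigma(w).
\]
The vectors $Gw$ and $Gw'$ are standard Gaussian with correlation $\rho=w\cdot w'$. So $\E(\pi_I^G)^2$ is the average of the left side of (\ref{eq-two}) over independent uniform $w,w'$. In this average $\tau$ has the beta distribution with parameters $K/2$ and $1/2$, which gives
\[
\E\,\tau^{-(K-1)/2}=\sqrt\pi\,\frac{\Gamma((K+1)/2)}{\Gamma(K/2)}\le2\sqrt K .
\]
Let $\alpha=(K-m-1)/2$. The inequality $e^{-t}\le(\alpha/t)^\alpha$ yields $e^{-L\tau/12}\le(6K/L)^\alpha\tau^{-\alpha}$. Summing over the cubes, we obtain
\begin{equation}
\E\sum_I\frac{(\pi_I^G)^2}{|I|}\le\frac{\vartheta\,\gamma(B_\Lambda)}{\Lambda},\qquad
\vartheta=2\sqrt K\,(3d^2)^{m/2}\Big(\frac{6K}{L}\Big)^{\alpha}.
\label{eq-coll}
\end{equation}

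Given $Gw$, the ratio $J_F(w)^2/J(Gw)^2$ is distributed as the Gram determinant of $m$ independent standard Gaussian vectors in $\R^K$. Its mean is $K!/(K-m)!\le K^m$. With $\kappa=\sqrt2K^{m/2}$, the inequality $J_F(w)\le\kappa J(Gw)$ therefore has conditional probability at least $1/2$. When it holds and $Gw\in B_\Lambda$, the point $F(w)$ lies in the compact set
\[
\Omega_\Lambda=\{q:j(q)\le2\kappa\Lambda\}.
\]
Let $\Omega_\Lambda^\varepsilon$ be the union of the cubes that meet $\Omega_\Lambda$. By the Cauchy--Schwarz inequality and (\ref{eq-coll}),
\[
\frac{\gamma(B_\Lambda)}2\le\E\sum_{I\subset\Omega^\varepsilon_\Lambda}\pi_I^G
\le\big(\E|\Omega_\Lambda^\varepsilon|\big)^{1/2}\Big(\frac{\vartheta\,\gamma(B_\Lambda)}{\Lambda}\Big)^{1/2}.
\]
As $\varepsilon\to0$, compactness gives $|\Omega_\Lambda^\varepsilon|\to|\Omega_\Lambda|$. The convergence is dominated, since these sets lie in a ball of radius $\sqrt m+\max_{S^K}|F|$. Thus $\gamma(B_\Lambda)\le4\vartheta\,\E|\Omega_\Lambda|/\Lambda$.

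For a fixed $q$, the sum of $1/\Lambda$ over the dyadic $\Lambda\ge j(q)/(2\kappa)$ is at most $4\kappa/j(q)$. Summing over $\Lambda$ and using (\ref{eq-sard}), we get
\[
\gamma(B)\le16\,\vartheta\kappa\,\E\int\frac{dq}{j(q)}
\le C^Kd^{4m+3}\Big(\frac{d^2K}{L}\Big)^{\alpha}
\le C_0^K\Big(\frac{d^2K}{L}\Big)^{\alpha},
\]
with an absolute constant $C_0\ge1$. The last step uses $K\ge4m\log(ed)$, which also gives $\alpha\ge K/4$. Choose $K=\lfloor L/(C_2d^2)\rfloor$ with $C_2=(eC_0)^4$. If $L\ge8C_2md^2\log(ed)$, this choice is admissible and $K\ge L/(2C_2d^2)$. It gives $\gamma(B)\le e^{-K}$, which proves (\ref{eq-waist}).

We can now prove (\ref{eq-main}) for $X$, still supposing that $J>0$. The idea is that many non-Maxwellian blocks would confine each level set to a very small region, which (\ref{eq-waist}) forbids. Let $\delta_b(q,\ell)\in[0,1]$ be the distance to $\gamma$ of the law of $X_b$ given $Q=q$ and $\xi=\ell$. Take a Hahn decomposition of $\Law(Q,\xi,X_b)-\Law(Q,\xi)\otimes\gamma$. The sections $A_b(q,\ell)$ of its positive set are jointly measurable, and
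\[
\Prob\{X_b\in A_b(q,\ell)\,|\,Q=q,\xi=\ell\}-\gamma(A_b(q,\ell))=\delta_b(q,\ell)
\]
almost surely. Define
\[
\phi_b(q,\ell,z_b)=\delta_b(q,\ell)\big[\one_{A_b(q,\ell)}(z_b)-\gamma(A_b(q,\ell))\big],\qquad
W=\sum_b\phi_b,\qquad D=\sum_b\delta_b^2 .
\]
Then $D(Q,\xi)=\Delta(X|Q,\xi)$, and
\begin{equation}
\E\big[W(Q,\xi,X)\,\big|\,Q,\xi\big]=D(Q,\xi).
\label{eq-mean}
\end{equation}

Let $S$ be a collection of blocks and put $W_S=\sum_{b\in S}\phi_b$. Let $R$ be the set of coordinates outside these blocks, and $J_R$ the Jacobian of $Q$ in the coordinates of $R$ alone. For fixed $(q,\ell)$, the variables $\phi_b(q,\ell,X_b)$ are independent and centred, and each ranges over an interval of length $\delta_b$. Hoeffding's lemma gives $\E e^{2W_S(q,\ell,X)}\le e^{D(q,\ell)/2}$. Apply (\ref{eq-upper}) in the coordinates of $R$ with the others held fixed, and then average over the others. For every $\ell$ and $h\ge0$ this gives
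\begin{equation}
\E\big[J_R(X)\,e^{2W_S(Q,\ell,X)-D(Q,\ell)/2}\,h(Q)\big]\le d^m\int h(q)\,dq .
\label{eq-JR}
\end{equation}

To replace $J_R$ by $J$, put each block in $S$ independently with probability $1/2$, and write $\E_S$ for this average. By the Cauchy--Binet formula,
\[
J^2=\sum_P\omega_P^2,\qquad J_R^2=\sum_{P\subset R}\omega_P^2,
\]
where the $\omega_P$ are the $m\times m$ minors of $DQ$. A set $P$ meets at most $m$ blocks, so $P\subset R$ with probability at least $2^{-m}$. Given that event, the mean of $2W_S$ is at least $W-m$, because $\phi_b\le1$. Using $J_R\ge J_R^2/J$ and Jensen's inequality, we obtain at every point
\begin{equation}
\E_S\big[J_Re^{2W_S}\big]\ge\frac1J\sum_P\omega_P^2\,2^{-m}e^{W-m}=(2e)^{-m}Je^{W}.
\label{eq-CB}
\end{equation}

Put $Z=W(Q,\xi,X)-D(Q,\xi)/2-\log N$. Combining (\ref{eq-JR}) with (\ref{eq-CB}) and summing over the values of $\ell$, we have
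\[
\E\big[J(X)\,e^Z\,h(Q)\big]\le(6d)^m\int h(q)\,dq .
\]
So the set $B=\{Z\ge t\}$ satisfies (\ref{eq-thin}) with $L=t-m\log(6d)$. Take $t_0=Cmd^2\log(ed)$ with $C$ large. For $t\ge t_0$ we have $L\ge t/2$, and (\ref{eq-waist}) gives $\Prob\{Z\ge t\}\le e^{-2at}$ with $a=c_1/(4d^2)$. Integrating this tail, $\E e^{aZ}\le e^{at_0}+1\le2e^{at_0}$. By (\ref{eq-mean}), the conditional mean of $Z$ given $(Q,\xi)$ is $\Delta(X|Q,\xi)/2-\log N$. Jensen's inequality now yields
\begin{equation}
\E\,e^{a\Delta(X|Q,\xi)/2}\le2e^{a(t_0+\log N)}\le e^{C\Theta/d^2},
\label{eq-gauss}
\end{equation}
as required.

The condition $J>0$ can be removed because the bound does not depend on the dimension. Let $Y_t$ be a Brownian motion in $\R^m$, independent of $X$. For $t>0$, the vector $Q(X)+Y_t$ is a polynomial of degree at most $d$ in the standard Gaussian vector $(X,Y_t/\sqrt t)$. Its Jacobian is at least $t^{m/2}$. Treating the new coordinates as one more block, we see that (\ref{eq-gauss}) holds for $\Delta(X|Q+Y_t,\xi)$.

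Conditioning $X$ on $(Q+Y_t,\xi)$ is equivalent to conditioning it on $\xi$ and on all the $Q+Y_{t'}$ with $t'\ge t$, since the later increments are independent. As $t\downarrow0$ these $\sigma$-algebras increase to the one generated by $\xi$, $Q$ and the path $Y$. Conditional probabilities of events for $X$ therefore converge almost surely, along $t=1/k$, to those given $(Q,\xi)$. Total variation distance is a supremum over a countable algebra of sets, so
\[
\Delta(X|Q,\xi)\le\liminf_{k\to\infty}\Delta(X|Q+Y_{1/k},\xi).
\]
Fatou's lemma proves (\ref{eq-main}) in the Gaussian case, for all $Q$.

To reach the sphere, write $u=X/\sqrt r$, where now $r=|X|^2/n$. Let $Q_{a,l}$ be the homogeneous part of degree $l$ of $Q_a$. Then
\[
Q_a(u)=r^{-d/2}\sum_{d-l\ \rm even}r^{(d-l)/2}Q_{a,l}(X)
+r^{-(d-1)/2}\sum_{d-l\ \rm odd}r^{(d-1-l)/2}Q_{a,l}(X).
\]
Both sums are polynomials in $X$ of degree at most $d$. Together with $r$ they form a list $Q'$ of $2m+1$ polynomials, of degree at most $\max(d,2)$, which determines $Q(u)$ and $r$. By Pinsker's inequality, the squared distance between $\gamma$ and the centred Gaussian of covariance $rI$ in $\R^k$ is at most $k(r-1-\log r)/4$. Rescaling each block and using the triangle inequality, we obtain
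\[
\Delta(u|Q',\xi)\le2\Delta(X|Q',\xi)+2\Phi,\qquad \Phi=\frac n4(r-1-\log r).
\]
The gamma distribution of $r$ and Stirling's bounds give
\[
\E e^{\Phi}=e^{-n/4}\,\frac{(n/2)^{n/2}\,\Gamma(n/4)}{(n/4)^{n/4}\,\Gamma(n/2)}\le\sqrt2\,e^{1/(3n)}<2 .
\]
The Gaussian case and the Cauchy--Schwarz inequality imply $\E\exp(c\Delta(u|Q',\xi)/d^2)\le e^{C\Theta/d^2}$. Discarding information to pass from $Q'$ to $Q(u)$ completes the proof of (\ref{eq-main}).

The result for groups of $k$ particles follows by averaging (\ref{eq-main2}) over all partitions with $\lfloor n/k\rfloor$ blocks of size $k$ and one remainder block:
\begin{equation}
\binom nk^{-1}\sum_{|b|=k}\E\big\|\Law(u_b\,|\,Q,\xi)-\gamma\big\|^2\le C\,\frac{k\,\Theta}{n}.
\label{eq-k}
\end{equation}
If the pair $(Q,\xi)$ carries the same information after any permutation of the particles, all the terms are equal, and the bound holds for every group.

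We now return to the dynamics. Let the energy be $|p|^2+V(x)$, where $x$ denotes the positions. The potential is arbitrary, and walls and hard cores are allowed. We assume that the microcanonical measure at energy $E$ is a probability, preserved by a flow defined almost everywhere. In place of ergodicity we make this weaker hypothesis.

\emph{Every measurable first integral is, almost everywhere, a function of the positions $x$, of a label $\xi(x,p)$ with at most $N$ values, and of $m$ polynomials in $p$ of degree at most $d$ whose coefficients are measurable functions of $x$.}

No ergodicity in the positions is demanded. By Birkhoff's theorem, the time-averaged distribution $\nu_b$ of $u_b$ along almost every orbit is its conditional law given the invariant $\sigma$-algebra. For fixed $x$, the vector $u$ is uniform on the sphere, and the $m$ quantities are polynomials in $u$. Apply (\ref{eq-main}) for each $x$, integrate over $x$, and discard information. This shows that (\ref{eq-main})--(\ref{eq-k}) hold for the time averages $\nu_b$.

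The initial state need not be in equilibrium. Suppose that its distribution has relative entropy $H$ with respect to the microcanonical measure. The variational inequality for relative entropy, applied to (\ref{eq-main}), gives
\begin{equation}
\E_{\rm initial}\sum_b\|\nu_b-\gamma\|^2\le C\,(\Theta+d^2H).
\label{eq-init}
\end{equation}

For an ideal or hard-core gas, put $E=nk_BT/2$. Then $u_i=v_i\sqrt{M_i/k_BT}$, where $v_i$ is the velocity. Under the hypothesis above, the following holds outside a set of initial states of microcanonical probability at most $e^{-t/d^2}$. For every $\delta>0$, all but at most $C(\Theta+t)/\delta^2$ of the particles have a time-averaged velocity distribution within total variation distance $\delta$ of
\begin{equation}
g_i(v)\,dv=\sqrt{\frac{M_i}{2\pi k_BT}}\;e^{-M_iv^2/2k_BT}\,dv .
\label{eq-maxwell}
\end{equation}
The bound on the number of exceptions does not involve $n$. For bounded degree, the Maxwellian thus survives $o(n)$ conservation laws, even if each level set splits into $e^{o(n)}$ ergodic components.

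\vspace{0.2cm}

{\bf Remark 1:} Several ingredients have earlier sources. The estimate (\ref{eq-upper}) is the classical Crofton--B\'ezout argument; Kane \cite{kane} used it for one polynomial in Gaussian space. Bounding an image through a low-dimensional semialgebraic selection is the method of Yomdin's quantitative Sard theorem \cite{yomdin}; see \cite{lrt} for versions that track the dimension. For $m=1$, the proof of (\ref{eq-sard}) is essentially the talweg argument of D'Acunto and Kurdyka \cite{dk}. We have not seen the identity (\ref{eq-sympl}) used to extend it to $m>1$. Gromov's waist theorem \cite{gromov} provides one large level set for any continuous map. The estimate (\ref{eq-waist}) is restricted to polynomials, but it controls most level sets and applies inside an arbitrary set $B$.

{\bf Remark 2:} When only the energy is fixed, the Gaussian limit goes back to Maxwell and Borel, and Stam \cite{stam} proved it in total variation. Diaconis and Freedman \cite{df87} obtained the bound $(k+3)/(n-k-3)$ for $k\le n-4$ coordinates. In that special case their bound has the optimal order and is smaller than the one given by (\ref{eq-k}). Later work treats other additive energies \cite{df88,jp,cv}, a fixed number of additive constraints \cite{nam}, and a fixed number of linear constraints with a nondegeneracy condition \cite{gv}. Growing numbers of constraints have been handled for linear systems, such as transportation polytopes \cite{bh,cds}. These results use the additive form of the constraints, and many of them apply at a prescribed level. Here the level is typical, while the constraints may be nonlinear, nonadditive, degenerate and as many as $o(n)$. We know of no earlier bound of the type (\ref{eq-main}) in this generality.

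Khinchin's argument \cite{khinchin} also avoids ergodicity, but it concerns sums over all the particles. It applies equally to a free gas, and says nothing about the distribution sampled by an individual particle. Hamazaki, Ikeda and Ueda \cite{hiu} asked, for quantum lattice systems, how many conserved quantities are needed for the canonical description to fail, and they left the subextensive case open. The present result answers the classical counterpart for velocity distributions and polynomial laws. The bound (\ref{eq-main}) is unconditional. Its reading in terms of time averages requires the list of first integrals to be complete, which we do not verify for any particular gas.

{\bf Remark 3:} For fixed $d$, the dependence on $m$, $N$, $k$ and $n$ is optimal. Take $Q=(u_1,\ldots,u_m)$ with $m\le n$. Every block that meets $\{1,\ldots,m\}$ is then at distance one from $\gamma$. So $\Delta\ge m$ for single particles, and the left side of (\ref{eq-k}) is at least $1-e^{-km/n}$. For fixed $d$ and $N$, that side therefore tends to zero for all choices of $Q$ if and only if $km=o(n)$. If $\xi$ records the signs of $l$ coordinates, then $N=2^l$ and $\Delta\ge l/4$, so the term $\log N$ is also needed.

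A power of the degree is unavoidable as well. In the Gaussian case, fix an integer $l$ with $ml\le n$, and put $A=\sqrt{2\log(100l)}$. With probability at least $0.9$ we have $1/(10l)\le|X_i|\le A$ for all $i\le l$. The polynomial
\[
\psi(t)=\int_0^t(1-s^2)^kds\Big/\int_0^1(1-s^2)^kds
\]
differs from the sign of $t$ by at most $(k+1)e^{-kt^2}$ on $[-1,1]$. For a suitable $k\le Cl^4$, this error is less than $2^{-l}$ when $|t|\ge1/(10lA)$. The possible values of $\sum_{i\le l}\pm2^i$ are at least $4$ apart. Hence the single quantity $\sum_{i\le l}2^i\psi(X_i/A)$ reveals the signs of $X_1,\ldots,X_l$ with probability at least $0.9$. Each of these coordinates is then at mean distance at least $0.4$ from $\gamma$. Using $m$ disjoint groups gives $\E\Delta\ge0.16\,ml$ with $d\le Cl^4$. The best exponent of $d$ in the bound for $\E\Delta$ thus lies between $1/4$ and $2$. We have not determined it.

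{\bf Remark 4:} The same conclusion holds for the Boltzmann factor in the distribution of wealth \cite{dy,lrc}. Let $n$ agents hold amounts $w_i\ge0$, uniformly distributed subject to $\sum_iw_i=n$. We may write $w_i=(u_{2i-1}^2+u_{2i}^2)/2$, with $u$ uniform on the sphere of radius $\sqrt{2n}$ in $\R^{2n}$. A polynomial of degree $d$ in $w$ has degree $2d$ in $u$, and $\gamma$ on a pair of coordinates is mapped to $e^{-w}dw$. Applying (\ref{eq-main2}) to these pairs gives
\[
\E\sum_{i=1}^n\big\|\Law(w_i\,|\,Q,\xi)-e^{-w}dw\big\|^2\le C\,\Theta
\]
for any $m$ polynomials $Q$ of degree at most $d$ in the holdings, and any label $\xi$ with at most $N$ values. For fixed $d$ and $N$, the exponential law therefore holds for all but a vanishing fraction of the agents under any $o(n)$ additional polynomial constraints, taken at typical values.

\end{document}
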